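\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Holomorphic open books from subharmonic functions]{Holomorphic Open Books from Subharmonic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casim Abbas proved that any closed contact three-manifold has a supporting open book whose pages solve a holomorphic curve equation perturbed by a harmonic 1-form. We give a short proof which needs no Fredholm theory and no compactness theorem: the contact form is built from a function which is strictly subharmonic on every page. The proof also shows that the harmonic form can be taken to be zero, whatever the genus of the pages.
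\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The pages of a supporting open book are transverse to a Reeb vector field, and one would like to lift them to holomorphic curves in the symplectisation. For pages of positive genus the Fredholm index is too small for such curves to exist generically. Helmut Hofer \cite{Hofer} therefore proposed adding a harmonic 1-form to the equation, and Casim Abbas \cite{Abbas} proved that every contact structure has a supporting open book whose pages solve the modified equation. The purpose of this paper is to prove Abbas' theorem by a direct construction.

Throughout, $M$ is a closed oriented three dimensional manifold and $S^1=\R/2\pi\Z$. Since components can be treated separately, we assume that $M$ is connected. A contact form is a 1-form $\lambda$ with $\lambda\wedge d\lambda>0$; if a contact form is given in advance, we use it to orient $M$. Its Reeb vector field $X$ is determined by $i_Xd\lambda=0$ and $\lambda(X)=1$, and $\pi:TM\to\xi=\ker\lambda$ denotes the projection along $X$.

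\begin{definition}{\bf (Open Book Decomposition)}\\
An {\sl open book} $(P,K)$ consists of a nonempty link $K\subset M$, the {\sl binding}, and a fibration $P:M\setminus K\to S^1$ with the following property. There is a tubular neighborhood $K\times\{x+iy=re^{i\phi}\,|\,r<2\}$ of $K$ on which $P=\phi$ for $r>0$. The fibers $F_\tau=P^{-1}(\tau)$ are the {\sl pages}.
\end{definition}

On each component of $K$ we choose a coordinate $\theta\in S^1$ with $d\theta\wedge dx\wedge dy>0$. The pages are oriented so that a 2-form $\omega$ is positive on them if and only if $dP\wedge\omega>0$. Then $d\theta\wedge dr$ is positive on the pages, and $\pa_\theta$ orients $K$ as their boundary.

\begin{definition}{\bf (Giroux Form)}\\
A contact form $\alpha$ is a {\sl Giroux form} for $(P,K)$ if $d\alpha$ is positive on the pages and the Reeb vector field of $\alpha$ is a positive multiple of $\pa_\theta$ along $K$. We then say that $(P,K)$ {\sl supports} the co-oriented contact structure $\ker\alpha$.
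\end{definition}

We will use two results from contact topology.

\begin{theorem}[Giroux \cite{Giroux}, see also \cite{Etnyre}]\label{giroux}
For every contact form $\lambda'$ on $M$ there are an open book and a smooth function $f_0>0$ such that $f_0\lambda'$ is a Giroux form for this open book.
\end{theorem}

\begin{theorem}[Gray, see {\cite[Theorem 2.2.2]{Geiges}}]\label{gray}
For every smooth path $(\lambda_t)_{0\le t\le1}$ of contact forms on $M$ there is an isotopy $\Phi_t$ of $M$ with $\Phi_0=\mathrm{Id}$ such that $\Phi_t^*\lambda_t$ is the product of $\lambda_0$ with a positive function.
\end{theorem}

A complex structure $J:\xi\to\xi$ is called compatible if $d\lambda(\cdot,J\cdot)$ is a metric on $\xi$. As $\xi$ has rank two, this just means that $d\lambda(v,Jv)>0$ for $v\neq0$. Given $\lambda$ and $J$, the equation studied in \cite{Abbas} is
\begin{equation}\label{eq1}
\left\{
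\begin{array}{ll}
\pi\circ Tu\circ j=J\circ\pi\circ Tu&\mbox{on }\dot S,\\
(u^*\lambda)\circ j=da+\gamma&\mbox{on }\dot S,\\
d\gamma=d(\gamma\circ j)=0&\mbox{on }S,\\
E(\tu)<\infty.&
\end{array}
\right.
\end{equation}
The unknowns are a closed Riemann surface $(S,j)$, a finite set $\Gamma\subset S$ with complement $\dot S$, a proper map $\tu=(a,u):\dot S\to\R\times M$ and a 1-form $\gamma$ on $S$. The energy is
\[
E(\tu)=\sup_\varphi\int_{\dot S}\tu^*d(\varphi\lambda),
\]
where $\varphi$ runs through the smooth nondecreasing functions $\R\to[0,1]$. Solutions with $\gamma=0$ are ordinary finite energy holomorphic curves. As in \cite{Abbas}, we identify solutions which differ by a biholomorphic reparametrization preserving each puncture. A smooth family over $S^1$ will accordingly be presented as a smooth family over $\R$ whose members at $\tau$ and $\tau+2\pi$ are identified in this way.

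Here is our result. Without its last sentence it is the main theorem of \cite{Abbas}.

\begin{theorem}\label{main-thm}
Let $\lambda'$ be a contact form on a closed three dimensional manifold $M$. There are a contact form $\lambda=f\lambda'$ with $f>0$, a compatible complex structure $J$ on $\ker\lambda$, and a smooth family $(S,j_\tau,\Gamma,\tu_\tau=(a_\tau,u_\tau),\gamma_\tau)_{\tau\in S^1}$ of solutions of \eqref{eq1} with these properties:
\begin{itemize}
\item the maps $u_\tau$ are embeddings, and all of them are asymptotic at the punctures to the same finite union $K$ of periodic Reeb orbits of $\lambda$;
\item the surfaces $u_\tau(\dot S)$, $\tau\in S^1$, are pairwise disjoint;
\item their union is $M\setminus K$;
\item the map $P:M\setminus K\to S^1$ which sends $u_\tau(\dot S)$ to $\tau$ is a fibration;
\item $(P,K)$ is an open book supporting $\ker\lambda$, and $\lambda$ is a Giroux form for it.
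\end{itemize}
Moreover, we can arrange that $\gamma_\tau=0$ for all $\tau$ and that $(P,K)$ is isotopic to any prescribed open book supporting $\ker\lambda'$.
\end{theorem}

We outline the argument. The theorem leaves us free to choose $\lambda$ and $J$, so we choose the curves first and read \eqref{eq1} as a definition of $\lambda$ and $J$. In section \ref{subharmonic} we put complex structures $j$ on the pages and write down a function $a$ on $M\setminus K$ which is strictly subharmonic on each page. In section \ref{curves} we {\sl define} $\lambda$ along the pages to be $-da\circ j$, which is the second equation of \eqref{eq1} with $\gamma=0$. We may still add multiples of $dP$ to $\lambda$, and this is enough to make it a contact form in the right isotopy class. Then we {\sl define} $J$ by the first equation. A model near the binding ensures that $\lambda$ and $J$ extend smoothly over $K$. Section \ref{conclusion} assembles the proof. Its only substantial input is theorem \ref{giroux}, which every proof must contain or quote, since it is a consequence of theorem \ref{main-thm}.

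The earlier proofs are deformation arguments. Chris Wendl \cite{Wendl} lifted the pages of an arbitrary open book to holomorphic curves for a stable Hamiltonian structure whose plane field is only a confoliation. In genus zero he passed to a contact form by the implicit function theorem, obtaining a result which had been sketched in \cite{ACH}. For arbitrary genus, Abbas \cite{Abbas} perturbs one of Wendl's curves to a solution of \eqref{eq1} and continues it to a global family. This requires Fredholm theory, positivity of intersections, Siefring's relative asymptotic formula, and a compactness theorem based on the Beltrami equation. An independent proof by Jens von Bergmann \cite{vB} also combines an implicit function theorem, intersection theory and compactness. None of these tools is used below.

Our ingredients have known sources. Adding a large multiple of $dP$ goes back to Thurston and Winkelnkemper \cite{TW}, and lemma \ref{thurston} is a version of the argument for Giroux's uniqueness theorem \cite{Giroux}, \cite{Etnyre}. Rotationally symmetric models near the binding are used in \cite{Wendl} and \cite{Abbas}; our model form is the ellipsoid example of \cite{Abbas}. Making a function subharmonic by exponentiating it is a standard device, see \cite{CE}. The closest precedent for our construction is the work of Lisi, Van Horn-Morris and Wendl \cite{LVW1}, \cite{LVW2} on Lefschetz fibrations and spinal open books. They build fiberwise $J$-convex functions with a partition of unity and apply Thurston's trick to the resulting fiberwise Liouville forms. What we add is the observation that a contact form made in this way has holomorphic pages of any genus, without any perturbation, once $J$ is defined by projecting along its Reeb vector field. We are not aware of an earlier statement of theorem \ref{main-thm} with $\gamma_\tau=0$ for arbitrary open books.

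\section{Subharmonic functions on the pages}\label{subharmonic}

Fix an open book $(P,K)$ whose binding has $n$ components, and fix an irrational number $\kappa\in(0,1)$. (Any $\kappa>0$ would do for theorem \ref{main-thm}; irrationality will make the binding nondegenerate.) We write $V=\ker dP$ for the bundle of tangent planes to the pages, and $Q$ for the compact set $M\setminus\{r<1\}$.

\subsection{Coordinates near the binding}

On $\{0<r<2\}$ define $s$ by
\[
r=e^{-\kappa s},\qquad\mbox{so that}\qquad\pa_s=-\kappa\,r\pa_r.
\]
Then $(s,\theta)$ are positively oriented coordinates on the $n$ ends of each page. Choose a metric on $V$ which equals $ds^2+d\theta^2$ on $\{0<r\le1\}$, and let $j:V\to V$ be the positive rotation by a right angle. Thus each page is a Riemann surface, and
\begin{equation}\label{j-end}
j\pa_s=\pa_\theta\quad\mbox{on }\{0<r\le1\}.
\end{equation}

Choose a vector field $Y$ on $M\setminus K$ with $dP(Y)=1$ and $Y=\pa_\phi$ on $\{0<r\le1\}$. It is complete because it is tangent to the tori $\{r=\mathrm{const}\le1\}$. Put $\dot S=F_0$, and let
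\[
u_\tau:\dot S\longrightarrow F_\tau\subset M,\qquad\tau\in\R,
\]
be the diffeomorphism given by the time $\tau$ flow of $Y$. On the ends of $\dot S$ we have, in the coordinates $(\theta,x+iy)$,
\begin{equation}\label{u-end}
u_\tau(s,\theta)=(\theta,\,e^{-\kappa s+i\tau}).
\end{equation}
The monodromy $h=u_{2\pi}:\dot S\to\dot S$ is the identity on the ends, and $u_{\tau+2\pi}=u_\tau\circ h$. Since $M\setminus K$ is connected, $h$ permutes the components of $\dot S$ transitively. It fixes a point, so the pages are connected.

We fill in each end of $\dot S$ by adding the point $w=0$ in the coordinate $w=e^{-(s+i\theta)}$. This gives a closed surface $S$ with $\dot S=S\setminus\Gamma$ and $\#\Gamma=n$. By \eqref{j-end} and \eqref{u-end}, $w$ is holomorphic for each of the complex structures $j_\tau=u_\tau^*j$. Hence these extend to a smooth family of complex structures on $S$.

\subsection{A subharmonic exhaustion}

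For a function $g$ on a page we define the forms
\[
d^cg=-dg\circ j,\qquad\Delta g=d(d^cg)
\]
on that page. For a smooth function on $M\setminus K$ we apply this page by page and obtain smooth sections of $V^*$ and $\Lambda^2V^*$. In a holomorphic coordinate $s+i\theta$ we have
\begin{equation}\label{formulas}
\begin{gathered}
d^cg=g_s\,d\theta-g_\theta\,ds,\qquad\Delta g=(g_{ss}+g_{\theta\theta})\,ds\wedge d\theta,\\
dg\wedge d^cg=(g_s^2+g_\theta^2)\,ds\wedge d\theta.
\end{gathered}
\end{equation}

\begin{lemma}\label{interior}
There is a smooth function $\psi$ with compact support in $M\setminus K$ such that $\Delta\psi>0$ on $Q$.
\end{lemma}

\begin{proof}
First consider a single page $F_\tau$. It carries a function with finitely many critical points, for instance the restriction of a Morse function on $S$. Since $F_\tau$ is connected, a diffeomorphism of $F_\tau$ moves these points into the nonempty open set $F_\tau\setminus Q$. We obtain a function $g$ on $F_\tau$ with $dg\wedge d^cg>0$ on the compact set $F_\tau\cap Q$. For a large constant $A$ we then have
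\[
\Delta e^{Ag}=Ae^{Ag}\,(A\,dg\wedge d^cg+\Delta g)>0\quad\mbox{on }F_\tau\cap Q.
\]
Let $\psi_\tau$ be a smooth function with compact support in $M\setminus K$ which agrees with $e^{Ag}$ on a neighborhood of $F_\tau\cap Q$ in $F_\tau$.

The set $Q\cap\{\Delta\psi_\tau\le0\}$ is compact and misses $F_\tau$. So $\tau$ has an open neighborhood $I_\tau\subset S^1$ with $\Delta\psi_\tau>0$ on $Q\cap P^{-1}(I_\tau)$. Cover $S^1$ by finitely many of the $I_{\tau_k}$, take a subordinate partition of unity $(\chi_k)$, and put $\psi=\sum_k(\chi_k\circ P)\,\psi_{\tau_k}$. The coefficients are constant on each page, so $\Delta\psi=\sum_k(\chi_k\circ P)\,\Delta\psi_{\tau_k}$, which is positive on $Q$.
\end{proof}

\begin{proposition}\label{exhaustion}
There is a smooth function $a:M\setminus K\to\R$ with $\Delta a>0$ everywhere, such that near $K$
\begin{equation}\label{a-end}
a=s+\frac{e^{-2\kappa s}}{2\kappa}+\mathrm{const},\qquad\mbox{and hence}\qquad d^ca=(1-r^2)\,d\theta.
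\end{equation}
\end{proposition}

\begin{proof}
Let $\sigma:\R\to[0,1]$ be smooth and nondecreasing, with $\sigma(t)=0$ exactly for $t\le0$ and $\sigma(t)=1$ for $t\ge1$. Define a smooth function $b$ on $M\setminus K$ by $b=0$ on $Q$ and
\[
b=\int_0^s\sigma(t)\,(1-e^{-2\kappa t})\,dt\quad\mbox{on }\{0<r<1\}=\{s>0\}.
\]
The integrand has positive derivative for $t>0$. By \eqref{formulas} we have $\Delta b\ge0$ everywhere and $\Delta b>0$ outside $Q$.

Put $a=b+\ve\psi$ with $\ve>0$ and $\psi$ from lemma \ref{interior}. Near $K$ we have $a=b$, which gives \eqref{a-end}. Where $\Delta\psi>0$ we have $\Delta a>0$. Outside $\supp\psi$, which contains $Q$, we have $\Delta a=\Delta b>0$. The remaining set $\supp\psi\cap\{\Delta\psi\le0\}$ is compact and disjoint from $Q$. There $\Delta b>0$, and so $\Delta a>0$ if $\ve$ is small.
\end{proof}

\section{From subharmonic functions to holomorphic curves}\label{curves}

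\subsection{The contact form}

Call a smooth 1-form $\eta$ on $M$ {\sl admissible} if $d\eta$ is positive on the pages and if
\begin{equation}\label{admissible}
\eta(\pa_\theta)>0,\qquad i_{\pa_\theta}d\eta=0,\qquad d\eta(\pa_x,\pa_y)>0\qquad\mbox{along }K.
\end{equation}
The admissible forms are a convex set. Under the middle condition in \eqref{admissible},
\[
(\eta\wedge d\eta)(\pa_\theta,\pa_x,\pa_y)=\eta(\pa_\theta)\,d\eta(\pa_x,\pa_y)\quad\mbox{along }K.
\]
Thus every admissible form is a contact form near $K$, and the Giroux forms are precisely the admissible forms which are contact forms on all of $M$.

\begin{lemma}\label{thurston}
Let $\alpha$ be a Giroux form and $\eta$ an admissible form. Then there is a Giroux form $\lambda$ which agrees with $\eta$ on $V$ and near $K$, and which is joined to $\alpha$ by a smooth path of contact forms.
\end{lemma}

\begin{proof}
The forms $\eta_t=(1-t)\alpha+t\eta$, $0\le t\le1$, are admissible. By compactness there is $\delta\in(0,1)$ such that $\eta_t(\pa_\theta)>0$ and $\eta_t\wedge d\eta_t>0$ on $\{r\le\delta\}$ for all $t$. Let $\rho(r)$ be a smooth nondecreasing function which is $0$ near $r=0$ and $1$ for $r\ge\delta$, and extend it by $1$ to the rest of $M$. The smooth 1-form $\mu=\rho\,dP$ vanishes on $V$ and near $K$, so $\eta_t+C\mu$ is admissible for every constant $C\ge0$. Since $\mu\wedge d\mu=0$,
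\begin{align*}
(\eta_t+C\mu)\wedge d(\eta_t+C\mu)={}&\eta_t\wedge d\eta_t+C\rho\,dP\wedge d\eta_t\\
&+C\rho'(r)\,\eta_t(\pa_\theta)\,d\theta\wedge dr\wedge d\phi.
\end{align*}
The last two terms are nonnegative everywhere. Hence the sum is positive for all $C\ge0$ on $\{r\le\delta\}$, and also on all of $M$ if $t=0$. On the compact set $M\setminus\{r<\delta\}$ we have $\rho\,dP\wedge d\eta_t>0$, so we can fix $C$ so large that the sum is positive there for all $t$.

Put $\lambda=\eta+C\mu$. The paths $\alpha+tC\mu$ and $\eta_t+C\mu$, $0\le t\le1$, consist of contact forms. Their concatenation, reparametrized to be smooth, joins $\alpha$ to $\lambda$.
\end{proof}

\begin{proposition}\label{form}
Let $\alpha$ be a Giroux form for $(P,K)$, and let $a$ be as in proposition \ref{exhaustion}. There is a Giroux form $\lambda$, joined to $\alpha$ by a smooth path of contact forms, such that
\begin{equation}\label{lambda}
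\lambda|_V=d^ca\ \mbox{ on }M\setminus K,\qquad\lambda=(1-r^2)\,d\theta+\frac{r^2}{\kappa}\,d\phi\ \mbox{ near }K.
\end{equation}
\end{proposition}

\begin{proof}
Define a 1-form $\beta$ on $M\setminus K$ by $\beta|_V=d^ca$ and $\beta(Y)=0$. By \eqref{a-end}, $\beta=(1-r^2)\,d\theta$ near $K$. Let $q$ be a smooth function on $M$ which equals $r^2/\kappa$ near $K$. Since $r^2d\phi=x\,dy-y\,dx$, the form $\eta=\beta+q\,dP$ extends smoothly to $M$, and it satisfies \eqref{lambda}. On the pages $d\eta=\Delta a>0$, while along $K$ we have $\eta=d\theta$ and $d\eta=\frac2\kappa\,dx\wedge dy$. So $\eta$ is admissible, and lemma \ref{thurston} provides $\lambda$.
\end{proof}

\subsection{The complex structure and the curves}

From now on $\xi$, $X$ and $\pi$ refer to the form $\lambda$ of proposition \ref{form}. Near $K$ we have $d\lambda=2r\,dr\wedge(\kappa^{-1}d\phi-d\theta)$, and therefore
\begin{equation}\label{reeb}
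X=\pa_\theta+\kappa\,\pa_\phi,\qquad\mbox{where }\pa_\phi=x\pa_y-y\pa_x.
\end{equation}

\begin{proposition}\label{J}
There is a smooth compatible complex structure $J$ on $\xi\to M$ with $J\pi v=\pi jv$ for all $v\in V$.
\end{proposition}

\begin{proof}
As $d\lambda$ is nondegenerate on $V$, the Reeb vector field is transverse to $V$. So $\pi|_V:V\to\xi$ is an isomorphism over $M\setminus K$, and the formula defines $J$ there. It is compatible because $d\lambda(\pi v,J\pi v)=d\lambda(v,jv)>0$ for $v\in V\setminus\{0\}$.

It remains to extend $J$ over $K$. By \eqref{reeb}, the vectors $\pi\pa_x,\pi\pa_y$ are a smooth frame of $\xi$ on a neighborhood of $K$, including $K$ itself. Let $J'$ be the complex structure on this neighborhood with $J'\pi\pa_x=\pi\pa_y$. It is compatible because $d\lambda(\pa_x,\pa_y)=2/\kappa$, and it satisfies $J'\pi(r\pa_r)=\pi\pa_\phi$. On the other hand, \eqref{j-end} and $\pi X=0$ give for small $r>0$
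\[
J\pi(r\pa_r)=-\frac1\kappa\,J\pi\pa_s=-\frac1\kappa\,\pi\pa_\theta=\pi\pa_\phi.
\]
Two complex structures on a plane which agree on a nonzero vector are equal. Hence $J=J'$ for small $r>0$, and $J'$ is the required extension.
\end{proof}

\begin{proposition}\label{solutions}
Put $a_\tau=a\circ u_\tau$ and $\tu_\tau=(a_\tau,u_\tau)$. Then $(S,j_\tau,\Gamma,\tu_\tau,0)_{\tau\in S^1}$ is a smooth family of solutions of \eqref{eq1} for $(\lambda,J)$. Each $u_\tau$ is asymptotic at its $n$ punctures to the $n$ components of $K$, and $E(\tu_\tau)=2\pi n$.
\end{proposition}

\begin{proof}
The map $Tu_\tau$ takes values in $V$, and $Tu_\tau\circ j_\tau=j\circ Tu_\tau$. By proposition \ref{J},
\[
\pi\circ Tu_\tau\circ j_\tau=\pi\circ j\circ Tu_\tau=J\circ\pi\circ Tu_\tau.
\]
By \eqref{lambda} we have $u_\tau^*\lambda=-da_\tau\circ j_\tau$, that is, $(u_\tau^*\lambda)\circ j_\tau=da_\tau$. So the first three lines of \eqref{eq1} hold with $\gamma=0$.

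By \eqref{a-end}, $a_\tau\to+\infty$ at the punctures, so $\tu_\tau$ is proper. By \eqref{u-end}, the loops $u_\tau(s,\cdot)$ on each end converge in $C^\infty$ to the loop $\theta\mapsto(\theta,0)$ as $s\to\infty$. By \eqref{reeb} this loop is a Reeb orbit of period $2\pi$.

For smooth nondecreasing $\varphi:\R\to[0,1]$ the form
\[
\tu_\tau^*d(\varphi\lambda)=u_\tau^*\big(\varphi'(a)\,da\wedge d^ca+\varphi(a)\,\Delta a\big)
\]
is nonnegative. For large $R$, Stokes' theorem shows that its integral over $\dot S\setminus\{s>R\}$ equals
\[
\int_{\{s=R\}}\varphi(a_\tau)\,(1-e^{-2\kappa R})\,d\theta\le2\pi n.
\]
Letting $R\to\infty$ gives $E(\tu_\tau)\le2\pi n$, and $\varphi\equiv1$ gives equality.

Finally, all the data depend smoothly on $\tau\in\R$. The monodromy extends to a diffeomorphism $h$ of $S$ fixing each puncture, with $\tu_{\tau+2\pi}=\tu_\tau\circ h$ and $j_{\tau+2\pi}=h^*j_\tau$. So the family descends to $S^1$.
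\end{proof}

\section{Conclusion}\label{conclusion}

We can now prove theorem \ref{main-thm}. Let $(P,K)$ be any open book with a Giroux form $\alpha=f_0\lambda'$, $f_0>0$. One exists by theorem \ref{giroux}. Propositions \ref{form}, \ref{J} and \ref{solutions} provide a Giroux form $\lambda$ for $(P,K)$, a compatible $J$, and a family of solutions of \eqref{eq1} with $\gamma_\tau=0$. Since $u_\tau$ is a diffeomorphism onto the page $F_\tau$, this family has the five properties listed in the theorem.

The form $\lambda$ is joined to $\alpha$ through contact forms. By theorem \ref{gray} there is a diffeomorphism $\Phi$, isotopic to the identity, with $\Phi^*\lambda=f\lambda'$ for some function $f>0$. Replace
\[
\lambda,\ \ J,\ \ u_\tau,\ \ (P,K)\qquad\mbox{by}\qquad\Phi^*\lambda,\ \ \Phi^*J,\ \ \Phi^{-1}\circ u_\tau,\ \ (P\circ\Phi,\Phi^{-1}(K)),
\]
and keep $S$, $\Gamma$, $j_\tau$ and $a_\tau$. This preserves equation \eqref{eq1} and the five properties, and it changes the open book by an isotopy. The proof is complete.\qed

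\begin{remark}
There is no conflict with the index count mentioned in the introduction. Holomorphic pages of genus $g$ have index $2-2g$ (see \cite{Wendl}), so for $g>0$ our $J$ is not generic, and the curves should not be expected to survive a perturbation of $J$ with $\gamma=0$. The harmonic form remains the natural tool for deforming them. The implicit function and compactness theorems of \cite{Abbas} and \cite{vB} address that question. We have not reproved them, and theorem \ref{main-thm} does not need them.
\end{remark}

\appendix
\section{Further computations near the binding}

The construction in \cite{Abbas} has some useful features which are not listed in the statement of the theorem. We check that ours has them too. They are unaffected by the diffeomorphism $\Phi$, so we work with the data of section \ref{curves}.

\begin{proposition}
The binding orbits and all their iterates are nondegenerate and elliptic. The closure of each page is a global surface of section with bounded return time. The $\R$-translates of the curves $\tu_\tau$, together with the cylinders $\R\times K$, are the leaves of a smooth foliation of $\R\times M$.
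\end{proposition}

\begin{proof}
By \eqref{reeb}, the linearized return map of a binding orbit is the rotation by $2\pi\kappa$, and $\kappa$ is irrational. This proves the first claim.

The function $dP(X)$ is positive on $M\setminus K$ and equals $\kappa$ near $K$, so it is bounded below by some $c>0$. Every Reeb trajectory in $M\setminus K$ therefore meets every page, forwards and backwards, within time $2\pi/c$. This proves the second claim.

For the third, consider the submersion
\[
G:\R\times(M\setminus K)\to\C\setminus\{0\},\qquad G(t,p)=\exp\big(\kappa(t-a(p))+iP(p)\big).
\]
Its fibers are the translates of the curves $\tu_\tau$. By \eqref{a-end}, near $\R\times K$ it is a positive constant times $e^{\kappa t-r^2/2}(x+iy)$. Hence $G$ extends to a smooth submersion $\R\times M\to\C$ whose zero set is $\R\times K$.
\end{proof}

\end{document}
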